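\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[margin=1in]{geometry}

\def\rr{\mathbb{R}}
\def\nn{\mathbb{N}}
\def\BB{\mathfrak{B}}
\def\ff{{\bf f}}
\def\cc{\mathsf{c}}
\def\loc{{\rm loc}}
\def\Reach{\textup{\textsf{Reach}}}
\let\ve=\varepsilon
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A $BV$ Rashevskii-Chow Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\dots,f_\nu$ be vector fields on $\rr^n$ whose Lie brackets of length at most $r$ span $\rr^n$ at $x_*$. If the fields are smooth, the Rashevskii-Chow theorem joins $x_*$ to each nearby point $x$, along their integral curves, in time $O(|x-x_*|^{1/r})$. Feleqi, Gupta and Rampazzo have extended this to bounded measurable brackets of Lipschitz fields. We prove it for fields that may be discontinuous: bounded fields with bounded divergence whose derivatives of order $r-1$ are measures. The brackets are computed almost everywhere, and the conclusion holds for almost every $x_*$ at which they span and for a set of points $x$ of density one. It follows that, under the almost everywhere bracket condition, approximate controllability implies exact controllability. For bounded $W^{1,p}$ fields, $p>1$, with bounded divergence, we decide an alternative left open by Kryzhevich, Stepanov and Trevisan. We also obtain H\"ormander's subelliptic estimate outside sets of small measure, and the existence of a heat kernel.
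\end{abstract}

\maketitle

\section{Introduction}
\subsection{Problem Statement}
Given vector fields $f_1,\dots,f_\nu$ on $\rr^n$, $n\ge2$, we study the control system
\begin{equation}\label{sys}
\dot x=\sum_{i=1}^\nu u_if_i(x),\qquad u\in\{\pm{\bf e}_1,\dots,\pm{\bf e}_\nu\}.
\end{equation}
Its trajectories are concatenations of integral curves of the fields $\pm f_i$. We write $\Reach(t,x_*)$ for the set of points joined to $x_*$ by a trajectory of duration at most $t$, and $T(x)$ for the infimum of the times $t$ such that $x\in\Reach(t,x_*)$. The basic result on \eqref{sys} goes back to \cite{Ra,Ch}. In quantitative form it reads as follows.

\begin{theorem}[$C^\infty$ Rashevskii-Chow theorem]\label{classic}
If the fields are smooth and their iterated Lie brackets of length at most $r$ span $\rr^n$ at $x_*$, then $T(x)\le C|x-x_*|^{1/r}$ for all $x$ near $x_*$.
\end{theorem}

How much regularity does this require? Bramanti, Brandolini and Pedroni \cite{BBP} treat fields of class $C^{r-1}$, and Montanari and Morbidelli \cite{MM} require the higher derivatives only along the fields themselves. Rampazzo and Sussmann \cite{RS} reach Lipschitz fields for $r=2$ by means of set-valued brackets. Feleqi, Gupta and Rampazzo \cite{FGR} do the same for every $r$, with top-order derivatives in $L^\infty$. In all these results, a field that enters a bracket of length at least two is Lipschitz. Some special systems of H\"older fields are studied in \cite{EL}.

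Flows exist far below the Lipschitz class. By DiPerna and Lions \cite{DL} and Ambrosio \cite{Am}, a bounded $BV_\loc$ field with bounded divergence has a unique \emph{regular Lagrangian flow}, defined for almost every initial point. The relation between vanishing brackets and commuting flows has recently been settled for Sobolev fields by Bianchini and Talamini \cite{BT}.

For the Rashevskii-Chow theorem, the closest work is that of Kryzhevich, Stepanov and Trevisan \cite{KST}. They assume that $n$ of the brackets are themselves Sobolev and form a matrix with Sobolev inverse. They prove \emph{approximate} controllability: every measurable set invariant under the flows is null or has null complement. For the sets reachable from single points they obtain, under a further hypothesis, an alternative: either one of them has full measure, or all of them are null. For smooth fields the second case is excluded by Krener's theorem \cite{Kr}, which has no counterpart in \cite{KST}.

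In this paper we prove \emph{exact} controllability in the DiPerna-Lions-Ambrosio class, with the optimal exponent $1/r$. Two questions have to be answered.
\begin{enumerate}[{\bf (Q1)}]
\item \emph{In what sense does a bracket that exists only almost everywhere approximate a composition of flows?}
\item \emph{What can replace an open mapping theorem, when the flows are neither continuous nor weakly differentiable \cite{Ja}?}
\end{enumerate}

For {\bf (Q1)}, we do not use the usual commutator of flows, whose switching times are tied to each other. We show that, from almost every point, a composition of flows has a Taylor expansion for \emph{most} choices of small independent times (Theorem~\ref{taylor}). A bracket is then the leading term of the difference of two such compositions.

For {\bf (Q2)}, we show that a flow, run for a time $\rho^{1/r}$, moves most of a ball of radius $\rho$ almost rigidly. The relative error and the proportion of exceptional points are both \emph{powers} of $\rho$, although the Taylor expansion has no rate. This lets us imitate every small translation by a composition of flows (Theorem~\ref{transl}). We then cut a cube around $x_*$ into small cubes, translate them all to $x_*$, and repeat. The transported measures keep bounded normalized densities, so most points survive all the stages and arrive exactly at $x_*$ (Theorem~\ref{open}).

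For $k\ge1$, write $f\in BV^k$ if $f\in W^{k-1,1}_\loc$ and the distributional derivatives of $f$ of order $k$ are Radon measures. Thus $BV^1=BV_\loc$, and $C^{k-1,1}\subset W^{k,1}_\loc\subset BV^k$.

\begin{definition}[Bracket-generating set]\label{omega}
Let $r\ge2$ and $f_1,\dots,f_\nu\in BV^{r-1}$. Define the brackets of length at most $r$ by the usual formulas, replacing each derivative of order $r-1$ by the density of its absolutely continuous part. The \emph{bracket-generating set} $\Omega$ is the set of points at which these brackets span $\rr^n$.
\end{definition}

Here is the main result (see Theorems~\ref{main} and \ref{finite}). Trajectories are made of arcs of the regular Lagrangian flows, and their switching times may accumulate at finitely many instants. The ball of radius $\theta$ about $x_*$ is denoted by $\BB_\theta(x_*)$.

\begin{theorem}[$BV$ Rashevskii-Chow theorem]\label{intro}
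Let $r\ge2$ and let $f_1,\dots,f_\nu\in BV^{r-1}$ be bounded, with bounded divergence.
\begin{enumerate}[(i)]
\item There is $\delta>0$ such that, for almost every $x_*\in\Omega$, some $C=C(x_*)$ and all small $\theta>0$,
\begin{equation}\label{dens}
\big|\BB_\theta(x_*)\setminus\Reach(C\theta^{1/r},x_*)\big|\le\theta^{n+\delta}.
\end{equation}
In particular, $T(x)\le C'|x-x_*|^{1/r}$ on a set of density one at $x_*$.
\item If $\Omega$ has full measure, then almost all of $\rr^n$ splits into at most countably many invariant sets, in each of which any two points are joined by a trajectory. Hence approximate controllability implies exact controllability on a set of full measure.
\item If $r\ge3$, or if the fields belong to $W^{1,p}_\loc$ for some $p>1$, then finitely many switchings suffice in (i) and (ii).
\end{enumerate}
\end{theorem}

No continuity, boundedness, convexity or uniform non-degeneracy of the brackets is assumed. Unlike the theorem of \cite{FGR}, the result concerns almost every point and not a prescribed one, as is natural for fields defined up to null sets. For (i) and (ii) we need even less than $BV^{r-1}$. If the flows exist, it suffices to have $r-1$ derivatives along almost every flow line, and a fraction of one derivative in the other directions.

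Section~\ref{s-main} contains three further results. Theorem~\ref{finite} excludes the second case of the alternative of \cite{KST}, for bounded $W^{1,p}_\loc$ fields with bounded divergence, $p>1$. Theorem~\ref{global} gives a pointwise criterion for global controllability. Theorem~\ref{horm} extends H\"ormander's subelliptic estimate \cite{Ho}, outside small sets, and the existence of a heat kernel.

\section{Almost Everywhere Iterated Lie Brackets}
We use the maximum norm $|\cdot|$ on $\rr^n$, so the closed balls $\BB_\rho(y)$ are cubes. For a set, $|A|$ is its Lebesgue outer measure. Convergence in measure is always meant locally.

\subsection{Flows and Multi-Flows}
\begin{definition}[Flow]\label{flow}
A \emph{flow} of a bounded Borel vector field $f$ is a Borel map $(t,x)\mapsto e^{tf}(x)$ such that:
\begin{enumerate}[(F1)]
\item for almost every $x$, one has $e^{tf}(x)=x+\int_0^tf(e^{sf}(x))\,ds$ for all $t\in\rr$;
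\item for all $s,t$, one has $e^{sf}\circ e^{tf}=e^{(s+t)f}$ almost everywhere;
\item there is $L\ge0$ such that $|(e^{tf})^{-1}(A)|\le e^{L|t|}|A|$ for all $t$ and all Borel sets $A$.
\end{enumerate}
\end{definition}

A bounded $BV_\loc$ field with bounded divergence has an essentially unique flow \cite{DL,Am}. In that case, for bounded $u_0$, the function $u=u_0\circ e^{tf}$ satisfies
\begin{equation}\label{transport}
\partial_tu=f\cdot\nabla u:=\dive(uf)-u\dive f
\end{equation}
in the sense of distributions. We use two elementary properties of all flows.
\begin{enumerate}[(P1)]
\item The map $(g,t)\mapsto g\circ e^{tf}$ is continuous for convergence in measure, and also in $L^1_\loc$. This follows from (F1) and (F3), on approximating $g$ by continuous functions.
\item By (F2) and Fubini's theorem, for almost every $(x,s)$ the flow line of $e^{sf}(x)$ is a time shift of that of $x$. By (F2) and (F3), a Borel set in which almost every flow line spends zero time is null. Hence a differentiation theorem in one variable, valid at almost every time, is valid \emph{at time zero} on almost every flow line. For example, if $g\in L^1_\loc$, then $\fint_{-t}^t|g(e^{sf}(x))-g(x)|\,ds\to0$ as $t\downarrow0$, for almost every $x$.
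\end{enumerate}

Let $f_1,\dots,f_\nu$ have flows, with a common constant $L$. Fix any Borel null set $\mathcal N$ outside which (F1) holds for all of them. An \emph{arc} is a compact piece of a flow line $s\mapsto e^{sf_i}(z)$, $z\notin\mathcal N$, run in either direction. A \emph{finite trajectory} is a concatenation of finitely many arcs. A \emph{trajectory} is a continuous curve on a compact interval which is a finite trajectory on every compact subinterval avoiding some fixed finite set of times. Trajectories are Lipschitz solutions of \eqref{sys}, and they can be reversed and concatenated.

A \emph{word} is a pair $w=({\bf i},s)$, with ${\bf i}\in\{1,\dots,\nu\}^N$ and $s\in\rr^N$ for some $N\ge0$. It is \emph{rational} if $s\in\mathbb Q^N$. Its duration and its \emph{multi-flow} are
\[
|w|:=\sum_j|s_j|,\qquad \Psi_w:=e^{s_Nf_{i_N}}\circ\dots\circ e^{s_1f_{i_1}}.
\]
The word $\bar w$ is obtained by reversing the order and the signs, so that $\Psi_{\bar w}\circ\Psi_w={\rm id}$ almost everywhere. The word $ww'$ means ``first $w$, then $w'$''. The pair $(w,x)$ is \emph{regular} if each of the $N$ flows in $\Psi_w(x)$ starts outside $\mathcal N$. For each $w$ this holds for almost every $x$. A regular pair defines a finite trajectory $\Gamma_{w,x}\colon[0,|w|]\to\rr^n$ from $x$ to $\Psi_w(x)$.

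A measurable set $E$ is \emph{invariant} if ${\bf 1}_E\circ e^{tf_i}={\bf 1}_E$ almost everywhere, for all $t$ and $i$. It is \emph{trivial} if it or its complement is null. For a Borel set $A$, put
\[
\mathcal O(A):=\{x\;:\;(w,x)\text{ is regular and }\Psi_w(x)\in A\text{ for some rational word }w\}.
\]
This set is invariant for rational times, hence for all times by (P1). Up to null sets, it is the smallest invariant set containing $A$.

\subsection{Lie Derivatives and Brackets}
\begin{definition}[Lie derivative]
Let $\varphi,\psi$ be Borel maps on $\rr^n$. We call $\psi$ the \emph{Lie derivative} of $\varphi$ along $f$ if, for almost every $x$, the function $s\mapsto\varphi(e^{sf}(x))$ agrees almost everywhere with a function of locally bounded variation whose derivative is $\psi(e^{sf}(x))$ for almost every $s$. The Lie derivative is \emph{absolute} if that function can be taken locally absolutely continuous.
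\end{definition}

Fix $r\ge2$. Our general hypotheses on $\ff=(f_1,\dots,f_\nu)$ are the following. In them, $I$ denotes a string of indices in $\{1,\dots,\nu\}$, and $|I|$ its length.
\begin{enumerate}[{\bf (H1)}]
\item Each $f_i$ is a bounded Borel field, and a flow of $f_i$ is given.
\item There are Borel maps $F_I\colon\rr^n\to\rr^n$, $|I|\le r$, with $F_\emptyset={\rm id}$, such that $F_{iI}$ is the Lie derivative of $F_I$ along $f_i$ for $|I|\le r-1$. This derivative is absolute for $|I|\le r-2$.
\item There is $\alpha\in(1-1/r,1]$ such that $\|f_i(\cdot+z)-f_i\|_{L^1(K)}\le C_K|z|^\alpha$ for all $i$, all $z$ and all compact $K$.
\end{enumerate}
A formal bracket $B$ in indeterminates $X_1,\dots,X_\nu$ expands as a noncommutative polynomial $\sum_Ic_IX_I$, where $X_I=X_{i_1}\cdots X_{i_m}$. If its length $m$ is at most $r$, we set
\[
B(\ff):=\sum_Ic_IF_I.
\]
We again denote by $\Omega$ the set where these vectors span $\rr^n$.

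\begin{proposition}\label{bv}
Bounded fields in $BV^{r-1}$ with bounded divergence satisfy {\bf (H1)}--{\bf (H3)}, and the brackets $B(\ff)$ agree almost everywhere with those of Definition~\ref{omega}.
\end{proposition}

\begin{proof}
Hypothesis {\bf (H1)} holds by \cite{Am}, and {\bf (H3)} holds with $\alpha=1$.

Let $f=f_i$, let $\varphi\in BV_\loc$, and let $\varphi_k$ be mollifications of $\varphi$. Apply (F3), Fubini's theorem and Fatou's lemma, and pass to a subsequence. On almost every flow line the $\varphi_k$ then converge to $\varphi$ in $L^1_\loc(\rr)$, and their variations on each bounded interval have finite lower limit. So $\varphi$ has locally bounded essential variation on almost every flow line. If $\varphi\in W^{1,1}_\loc$, we likewise get convergence in $W^{1,1}_\loc(\rr)$.

Let $\nabla\varphi$ be the density of the absolutely continuous part of the gradient. Almost all of $\rr^n$ is covered by countably many Borel sets, on each of which $\varphi$ and $\nabla\varphi$ agree with a $C^1$ function and its gradient \cite[Chapter~6]{EG}. Two $BV$ functions of one variable have the same derivative almost everywhere on the set where they agree. Hence $\nabla\varphi\cdot f$ is the Lie derivative of $\varphi$, and it is absolute if $\varphi\in W^{1,1}_\loc$.

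For smooth fields, regarded as differential operators, $f_{i_1}\cdots f_{i_m}{\rm id}$ is a universal polynomial in their derivatives of order at most $m-1$. Define $F_I$ by the same polynomial. Our fields have derivatives in $W^{1,1}_\loc$ up to order $r-3$, and in $BV_\loc$ at order $r-2$. So {\bf (H2)} follows from the Leibniz rule in one variable. The last assertion is an identity between universal polynomials, and it holds because it holds for smooth fields.
\end{proof}

\subsection{An Asymptotic Formula}
For a Borel function $R$ on $\rr^N$, write $R(s)=o_{\rm ap}(|s|^k)$ if the functions $s\mapsto t^{-k}R(ts)$ tend to zero in measure as $t\downarrow0$. Given ${\bf i}$, define polynomials $S_I$, homogeneous of degree $|I|$, by
\[
S(s):=\exp(s_1X_{i_1})\cdots\exp(s_NX_{i_N})=\sum_IS_I(s)X_I.
\]

\begin{theorem}[Asymptotic formula]\label{taylor}
Assume {\bf (H1)} and {\bf (H2)}. For almost every $x$ and every ${\bf i}$,
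\begin{equation}\label{chen}
\Psi_{({\bf i},s)}(x)=\sum_{|I|\le r}S_I(s)F_I(x)+o_{\rm ap}(|s|^r).
\end{equation}
\end{theorem}

\begin{proof}
Let $i^l$ denote the string of $l$ letters $i$. We first observe that, for $|J|\le r$ and almost every $x$,
\begin{equation}\label{one}
F_J(e^{sf_i}(x))=\sum_{l=0}^{r-|J|}\frac{s^l}{l!}F_{i^lJ}(x)+o_{\rm ap}(|s|^{r-|J|}).
\end{equation}
Indeed, if $|J|<r$, then on almost every flow line $F_J$ agrees almost everywhere with an $(r-1-|J|)$-fold primitive of a $BV_\loc$ function. Such a function has a Taylor expansion of order $r-|J|$ at almost every time, with coefficients given by {\bf (H2)}. If $|J|=r$, we use instead that measurable functions are approximately continuous almost everywhere. In both cases (P2) gives \eqref{one}.

We prove \eqref{chen} by induction on $N$. The case $N=1$ is \eqref{one} with $J=\emptyset$. Write ${\bf i}=(i,{\bf i}')$, $s=(s_1,s')$ and $z=e^{s_1f_i}(x)$. Let $S'_J$ and $R'$ be the polynomials and the remainder for ${\bf i}'$, so that
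\[
\Psi_{({\bf i},s)}(x)=\sum_{|J|\le r}S'_J(s')F_J(z)+R'(z,s').
\]
By \eqref{one}, the sum has the expansion \eqref{chen}. To treat the remainder, put
\[
\omega_\tau(z):=\sup_{0<t\le\tau}\int_{[-1,1]^{N-1}}\min\{1,t^{-r}|R'(z,ts')|\}\,ds'.
\]
The integral is continuous in $t$, so $\omega_\tau$ is a bounded Borel function. By induction, $\omega_\tau\downarrow0$ almost everywhere as $\tau\downarrow0$. For $t\le\tau$,
\[
\int_{[-1,1]^N}\min\big\{1,t^{-r}|R'(e^{ts_1f_i}(x),ts')|\big\}\,ds\le\int_{-1}^1\omega_\tau(e^{ts_1f_i}(x))\,ds_1.
\]
By (P2), the right side tends to $2\omega_\tau(x)$ as $t\downarrow0$, for almost every $x$. Letting $\tau\downarrow0$ along a sequence completes the proof.
\end{proof}

We extract brackets from \eqref{chen} by working in a free nilpotent group, a device familiar from \cite{RoSt}. Let $\mathcal B$ be the finite set of formal brackets of length at most $r$ and their negatives.

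\begin{corollary}\label{pairs}
Assume {\bf (H1)} and {\bf (H2)}. There is $\kappa>0$ with the following property. For each $B\in\mathcal B$ there are a ball $U_B$ in a Euclidean space and words $a=a(B,j,s)$ and $b=b(B,j,s)$, defined for $j\in\nn$ and continuous in $s\in U_B$, such that $|a|,|b|\le2^{-j/r}$ and, for almost every $y$,
\[
2^j\big(\Psi_a(y)-\Psi_b(y)\big)\longrightarrow\kappa B(\ff)(y)\quad\text{in measure on $U_B$, as $j\to\infty$}.
\]
\end{corollary}

\begin{proof}
Let $m$ be the length of $B$, and work modulo monomials of degree greater than $m$. Then $S$ takes values in the free nilpotent Lie group $\mathbb G$ of step $m$. Apply Krener's theorem \cite{Kr} to the left-invariant fields $X_i$ on $\mathbb G$. It gives ${\bf i}$, with $N=\dim\mathbb G$, such that $S$ is a local diffeomorphism at some $s^0$ with $\sum|s^0_l|<1$.

For all small $\kappa$, the equation
\[
S(\sigma(s))=S(s)\exp(\kappa B)=S(s)+\kappa B
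\]
defines a diffeomorphism $\sigma$ near a small closed ball $U_B$ about $s^0$. We may assume that $U_B$ and $\sigma(U_B)$ lie in $\{\sum|s_l|<1\}$. Put $t=2^{-j/m}$, $a=({\bf i},t\sigma(s))$ and $b=({\bf i},ts)$. Subtract the two expansions \eqref{chen}. The terms of degree less than $m$ cancel, and those of degree $m$ give $\kappa t^mB(\ff)(y)$. The rest is $o(t^m)$ in measure.
\end{proof}

\section{Approximate Translations and an Open Mapping Theorem}
Hypotheses {\bf (H1)}--{\bf (H3)} are in force in this section. For a Borel function $g\ge0$, define the \emph{cost}
\[
\cc_g(w,x):=\int_0^{|w|}g(\Gamma_{w,x}(t))\,dt
\]
if $(w,x)$ is regular, and $\cc_g(w,x):=+\infty$ otherwise. By (F3) and Minkowski's inequality,
\begin{equation}\label{cost}
\|\cc_g(w,\cdot)\|_{L^p(K)}\le e^L|w|\,\|g\|_{L^p(K')}\qquad(|w|\le1,\ 1\le p<\infty).
\end{equation}
Here and below, $K$ is any Borel set and $K'$ is a neighborhood of $K$ whose width depends only on $\sup|f_i|$.

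\subsection{Multi-Flows as Approximate Translations}
The first lemma is a single-scale form of an estimate of Crippa and De Lellis \cite{CDL}. Since only one scale is involved, no maximal function appears.

\begin{lemma}\label{rigid}
For $0<\rho\le1$, put $g_\rho(x):=2^n\sum_i\fint_{\BB_{2\rho}(x)}|f_i(x)-f_i(z)|\,dz$. Then $\|g_\rho\|_{L^1(K)}\le C_K\rho^\alpha$ for compact $K$. Let $\Gamma,\Gamma'$ be finite trajectories on $[0,t]$ with the same control, and let $c:=\int_0^t\big(g_\rho(\Gamma)+g_\rho(\Gamma')\big)$. If $|\Gamma(0)-\Gamma'(0)|+c<\rho$, then
\[
\big|\big(\Gamma(t)-\Gamma'(t)\big)-\big(\Gamma(0)-\Gamma'(0)\big)\big|\le c.
\]
\end{lemma}

\begin{proof}
The $L^1$ bound follows from {\bf (H3)}. If $|x-x'|\le\rho$, average the inequality $|f_i(x)-f_i(x')|\le|f_i(x)-f_i(z)|+|f_i(x')-f_i(z)|$ over $z\in\BB_\rho(x)$. This gives $|f_i(x)-f_i(x')|\le g_\rho(x)+g_\rho(x')$. So the asserted bound holds as long as $|\Gamma-\Gamma'|\le\rho$, and it prevents $|\Gamma-\Gamma'|$ from reaching $\rho$.
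\end{proof}

In the next statement, the weight $g$ is needed only for the subelliptic estimate. For controllability one can take $g=0$.

\begin{theorem}[Approximate translations]\label{transl}
Let $0<\beta<1/r$. There are $\ve>0$, an increasing sequence of Borel sets $K_\mu$ covering almost all of $\Omega$, and constants $C_\mu,\bar\theta_\mu>0$ with the following property. For each Borel $g\ge0$ there is a Borel $G\ge0$, with $\|G\|_{L^p}\le C\|g\|_{L^p}$ for $1\le p<\infty$, such that whenever
\[
y\in K_\mu,\qquad 0<\theta\le\bar\theta_\mu,\qquad |v|\le\theta,
\]
there is a word $w$ with $|w|\le C_\mu\theta^{1/r}$ for which
\begin{equation}\label{good}
(w,x)\text{ is regular},\qquad|\Psi_w(x)-x-v|\le\theta^{1+\ve},\qquad\cc_g(w,x)\le\theta^\beta G(y)
\end{equation}
for all $x\in\BB_\theta(y)$ outside a set of measure at most $\theta^\ve|\BB_\theta|$. All constants are independent of $g$.
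\end{theorem}

\begin{proof}
Fix $\gamma>0$ with $4\gamma\le\min\{\alpha+1/r-1,\ 1/r-\beta\}$. Throughout the proof, $\rho=2^{-k}$.

\emph{Step 1: the sets $K_\mu$.} With the words $a,b$ of Corollary~\ref{pairs}, define
\begin{equation}\label{theta}
\Theta_kg(y):=\sum_{B\in\mathcal B}\sum_{j\ge k}\fint_{U_B}\Big[\cc_g(a,y)+\cc_g(b,y)+\fint_{\BB_\rho(y)}\cc_g(a,\cdot)+\fint_{\BB_\rho(\Psi_b(y))}\cc_g(\bar b,\cdot)\Big]ds.
\end{equation}
By \eqref{cost} and (F3), $\|\Theta_kg\|_{L^p(K)}\le C\rho^{1/r}\|g\|_{L^p(K')}$. Hence $G:=\sum_k2^{k(1/r-\gamma)}\Theta_kg$ satisfies $\|G\|_{L^p}\le C\|g\|_{L^p}$, and
\begin{equation}\label{thg}
\Theta_kg(y)\le\rho^{1/r-\gamma}G(y).
\end{equation}
Also $\|\Theta_kg_\rho\|_{L^1(K)}\le C_K\rho^{\alpha+1/r}\le C_K\rho^{1+4\gamma}$ for compact $K$. By the Borel-Cantelli lemma, almost every $y$ satisfies
\begin{equation}\label{thrho}
\Theta_kg_\rho(y)\le\rho^{1+3\gamma}
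\end{equation}
for all large $k$.

Let $K_\mu$ be the set of points $y$ that satisfy \eqref{thrho} for all $k\ge\mu$, and for which there are $B_1,\dots,B_n\in\mathcal B$ with these two properties:
\begin{enumerate}[(a)]
\item The vectors $\xi_\ell:=\kappa B_\ell(\ff)(y)$ form a basis, and the norm $\|\sum v^\ell\xi_\ell\|:=\sum|v^\ell|$ satisfies $\mu^{-1}|v|\le\|v\|\le\mu|v|$.
\item For every $j\ge\mu$ and $B=\pm B_\ell$, one has $\|2^j(\Psi_a(y)-\Psi_b(y))\mp\xi_\ell\|\le1/2$ for at least half of the $s\in U_B$.
\end{enumerate}
These sets are Borel and increasing. By Corollary~\ref{pairs}, they cover almost all of $\Omega$. From now on $y\in K_\mu$, constants may depend on $\mu$, and $k$ is large in terms of $\mu$.

\emph{Step 2: one translation.} We claim the following. For every $\ell$, every sign and every $h=2^{-j}\le\rho/(8\mu)$, there are a word $w$ with $|w|\le2h^{1/r}$ and a vector $d$ with $\|d\mp h\xi_\ell\|\le h/2$ such that
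\begin{equation}\label{elem}
(w,x)\text{ is regular},\qquad|\Psi_w(x)-x-d|\le4\rho^{1+\gamma},\qquad\cc_g(w,x)\le2\rho^{1/r-3\gamma}G(y)
\end{equation}
for all $x\in\BB_{\rho/4}(y)$ outside a set of measure $C\rho^{n+2\gamma}$.

Take $B=\pm B_\ell$. By Markov's inequality, we can choose $s\in U_B$ as in (b) for which the square bracket in \eqref{theta} is at most $5\rho^{1+3\gamma}$ for the weight $g_\rho$, and at most $5\rho^{1/r-\gamma}G(y)$ for the weight $g$. Indeed, by \eqref{thrho} and \eqref{thg}, each of these two bounds fails on at most a fifth of $U_B$. Put
\[
w:=a\bar b,\qquad d:=\Psi_a(y)-\Psi_b(y).
\]
Then $|d|\le\frac32\mu h\le\rho/4$. The pairs $(a,y)$ and $(b,y)$ are regular, with $g_\rho$-cost at most $\rho^{1+\gamma}$.

Call a pair \emph{cheap} if its $g_\rho$-cost is at most $\rho^{1+\gamma}$ and its $g$-cost is at most $\rho^{1/r-3\gamma}G(y)$. By Markov's inequality, $(a,x)$ is cheap for all $x\in\BB_\rho(y)$ except a proportion $10\rho^{2\gamma}$. The same is true of $(\bar b,x')$ for $x'\in\BB_\rho(\Psi_b(y))$.

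Let $x\in\BB_{\rho/4}(y)$ with $(a,x)$ cheap, and put $x'=\Psi_a(x)$. Lemma~\ref{rigid}, applied to $\Gamma_{a,x}$ and $\Gamma_{a,y}$, gives
\[
\big|(x'-\Psi_a(y))-(x-y)\big|\le2\rho^{1+\gamma}.
\]
In particular $|x'-\Psi_b(y)|\le3\rho/4$. By (F3), after discarding a further set of points $x$ of measure $C\rho^{n+2\gamma}$, the pair $(\bar b,x')$ is cheap. Lemma~\ref{rigid}, applied to $\Gamma_{\bar b,x'}$ and the reverse of $\Gamma_{b,y}$, gives
\[
\big|(\Psi_{\bar b}(x')-y)-(x'-\Psi_b(y))\big|\le2\rho^{1+\gamma}.
\]
Adding the two estimates proves \eqref{elem}.

\emph{Step 3: arbitrary translations.} Let $c:=1/(100n\mu^2)$ and $|v|\le c\rho$. Put $v_0:=v$. As long as $\|v_i\|>\rho^2$, proceed as follows. Choose a coordinate $v_i^\ell$ of largest modulus, and a dyadic $h_i\in(|v_i^\ell|/2,|v_i^\ell|]$. Apply Step 2 with $h_i$ and the sign of $v_i^\ell$, obtaining $w_i$ and $d_i$. Put $v_{i+1}:=v_i-d_i$. Then
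\[
\|v_{i+1}\|\le\|v_i\|-\frac{h_i}2\le\Big(1-\frac1{4n}\Big)\|v_i\|.
\]
So the process stops after $M\le Ck$ steps. Since $h_i\le\|v_i\|$,
\[
\sum_i|d_i|\le6n\mu^2|v|\le\rho/16,\qquad\sum_i|w_i|\le C\rho^{1/r}\le1.
\]

Let $w:=w_0\cdots w_{M-1}$ and $x\in\BB_{c\rho}(y)$. Until one of the exceptional sets of Step 2 is met, the successive images of $x$ stay within $c\rho+\rho/16+4M\rho^{1+\gamma}\le\rho/4$ of $y$, so \eqref{elem} applies to them. By (F3), the points $x$ that meet an exceptional set have measure at most $Ck\rho^{n+2\gamma}$. For all other $x$, the pair $(w,x)$ is regular and
\[
|\Psi_w(x)-x-v|\le Ck\rho^{1+\gamma}+\mu\rho^2,\qquad\cc_g(w,x)\le Ck\rho^{1/r-3\gamma}G(y).
\]
Given a small $\theta$, choose $k$ with $c\rho/2<\theta\le c\rho$. The theorem follows with $\ve=\gamma/2$.
\end{proof}

\subsection{An Open Mapping Theorem in Measure}
We now pass from approximate to exact motion.

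\begin{theorem}[Open mapping theorem]\label{open}
Keep the notation of Theorem~\ref{transl}. After a change of $C_\mu$ and $\bar\theta_\mu$, the following holds. For $y\in K_\mu$ and $\theta\le\bar\theta_\mu$ there is a Borel set $A=A(y,\theta)\subset\BB_\theta(y)$ such that:
\begin{enumerate}[(i)]
\item $|\BB_\theta(y)\setminus A|\le C_\mu\theta^{\ve/2}|\BB_\theta|$.
\item Every $x\in A$ is joined to $y$ by a trajectory $\Gamma$ of duration at most $C_\mu\theta^{1/r}$, with $\int g(\Gamma)\,dt\le C_\mu\theta^\beta G(y)$. Its switching times can accumulate only at the final instant.
\item There is a countable set of words, of duration at most $C_\mu\theta^{1/r}$, with this property. If a measurable set $E$ has density one at $y$, then for almost every $x\in A$ there is $w$ in the set such that $(w,x)$ is regular and $\Psi_w(x)\in E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define
\[
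\theta_0:=\theta,\qquad M_k:=\big\lceil\theta_k^{-\ve/(2n)}\big\rceil,\qquad\theta_{k+1}:=\frac{\theta_k}{M_k}+\theta_k^{1+\ve}.
\]
For small $\theta$ we have $\theta_{k+1}\le\theta_k/2$ and $M_k\theta_k^\ve\le M_k^n\theta_k^\ve\le2^n\theta_k^{\ve/2}$. Let $m_k$ be normalized Lebesgue measure on $Q_k:=\BB_{\theta_k}(y)$.

Partition $Q_k$ into $M_k^n$ equal cubes $P$, with centers $z_P$. Let $w_P$ be the word given by Theorem~\ref{transl} for the radius $\theta_k$ and the vector $y-z_P$. Let $D_k$ be the set of $x\in Q_k$ that satisfy \eqref{good} for the word of their own cube. Then
\begin{equation}\label{loss}
m_k(Q_k\setminus D_k)\le M_k^n\theta_k^\ve\le2^n\theta_k^{\ve/2}.
\end{equation}
Define $\Lambda_k:=\Psi_{w_P}$ on $D_k\cap P$. Since $|x-z_P|\le\theta_k/M_k$ on $P$, the map $\Lambda_k$ takes $D_k$ into $Q_{k+1}$. Applying (F3) to each of the $M_k^n$ pieces gives
\[
(\Lambda_k)_\#({\bf 1}_{D_k}m_k)\le\lambda_km_{k+1},\qquad
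\lambda_k:=e^{LC_\mu\theta_k^{1/r}}M_k^n\frac{|Q_{k+1}|}{|Q_k|}=e^{LC_\mu\theta_k^{1/r}}(1+M_k\theta_k^\ve)^n.
\]
For small $\theta$ we have $\prod_k\lambda_k\le2$.

Starting from $x_0=x\in Q_0$, put $x_{k+1}:=\Lambda_k(x_k)$ as long as $x_k\in D_k$. By induction, for every measurable set $Z$,
\begin{equation}\label{bounded}
m_0\{x\;:\;x_k\text{ is defined and }x_k\in Z\}\le2m_k(Z).
\end{equation}
Let $A$ be the set of $x$ for which all $x_k$ are defined. Taking $Z=Q_k\setminus D_k$ and summing \eqref{loss} proves (i).

For $x\in A$ we have $x_k\to y$. The finite trajectory from $x_k$ to $x_{k+1}$ has duration at most $C_\mu\theta_k^{1/r}$ and cost at most $\theta_k^\beta G(y)$. The fields are bounded, so the infinite concatenation extends continuously to the final instant, with value $y$. Summing the geometric series proves (ii).

For (iii), use the words that lead from $x_0$ to $x_k$; there are finitely many for each $k$. By \eqref{bounded}, the set of $x\in A$ with $x_k\notin E$ for every $k$ has $m_0$-measure at most $\inf_k2m_k(Q_k\setminus E)=0$.
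\end{proof}

\section{The Main Result}\label{s-main}
\subsection{A General Version of the $BV$ Rashevskii-Chow Theorem}
By Proposition~\ref{bv}, the following theorem contains parts (i) and (ii) of Theorem~\ref{intro}.

\begin{theorem}\label{main}
Assume {\bf (H1)}--{\bf (H3)}.
\begin{enumerate}[(i)]
\item There is $\delta>0$ such that almost every $x_*\in\Omega$ satisfies \eqref{dens} for some $C$ and all small $\theta$. In particular, $T(x)\le C'|x-x_*|^{1/r}$ on a set of density one at $x_*$.
\item If $\Omega$ has full measure, then almost all of $\rr^n$ is the disjoint union of at most countably many invariant sets $\mathcal O_j$, and any two points of the same $\mathcal O_j$ are joined by a trajectory. Up to a null set, every invariant set is a union of some of the $\mathcal O_j$.
\end{enumerate}
\end{theorem}

We first illustrate the scope of the theorem and its limits.

\begin{examples}
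All three examples are in $\rr^3$, with $r=2$.
\begin{enumerate}[(i)]
\item Let $v_1,v_2$ be arbitrary bounded $BV_\loc$ fields with bounded divergence. Their jump sets may be dense. Put
\[
f_1=\partial_3+\lambda v_1,\qquad f_2=\cos x_3\,\partial_1+\sin x_3\,\partial_2+\lambda v_2.
\]
At almost every point, $\det(f_1,f_2,[f_1,f_2])$ is a nonzero polynomial in $\lambda$ of degree at most four. So almost every point lies in its zero set for at most four values of $\lambda$. Therefore $\Omega$ has full measure for all but countably many $\lambda$.
\item For $f_1=\partial_1$ and $f_2=\partial_2+\sin x_1\sin x_3\,\partial_3$, the set $\Omega$ has full measure, and each slab $\{j\pi<x_3<(j+1)\pi\}$ is invariant. So there can be infinitely many sets $\mathcal O_j$.
\item By Balogh's refinement \cite{Ba} of a theorem of Alberti \cite{Al}, there is a compactly supported $\phi\in\bigcap_{\alpha<1}C^{1,\alpha}(\rr^2)$ with $\nabla\phi=(0,x_1)$ on a set $Z$ of positive measure. The fields $f_i=\partial_i+\partial_i\phi\,\partial_3$, $i=1,2$, are divergence-free and satisfy {\bf (H1)} and {\bf (H3)}. Their bracket, computed with approximate derivatives, equals $\partial_3$ almost everywhere on $Z\times\rr$. Yet $x_3-\phi$ is constant on every trajectory. So $BV$ regularity cannot be replaced by H\"older continuity of every order below one together with pointwise existence of the bracket.
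\end{enumerate}
\end{examples}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{open} with $g=0$ and any $\beta$. Reversing the trajectories gives \eqref{dens} with $\delta=\ve/4$. The bound on $T$ follows by using \eqref{dens} on dyadic annuli.

Now let $\Omega$ have full measure. Choose a countable family of invariant sets $E_l$, closed under complements and dense among all invariant sets for convergence in measure. Almost every $y$ lies in some $K_\mu$ and is a point of density zero or one of every $E_l$. Fix such a $y$, and let $A=A(y,\theta)$ with $\theta$ so small that $|A|>0$.

If $E_l$ has density one at $y$, then Theorem~\ref{open}(iii) and invariance give $|A\setminus E_l|=0$. So $A$ is almost contained in $E_l$ or in its complement, for every $l$. By density, the same holds for every invariant set. Hence $\mathcal O(A)$ is an \emph{atom}: it is almost contained in each invariant set or in its complement. All points of $\mathcal O(A)$ are joined to $y$, and thus to each other.

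Two atoms are equal or disjoint up to null sets, so only countably many essentially different ones arise in this way. Choose one representative of each. Their union almost contains every $A(y,\theta)$ considered above, so it has density one at almost every point and has full measure. Removing a null set makes the representatives disjoint.
\end{proof}

\subsection{A Version with Finitely Many Switchings}
In this subsection the fields $f_i$ are bounded, have bounded divergence, and belong to $W^{1,p}_\loc$ for some $p>1$. We can then also treat brackets that are defined one at a time.

\begin{definition}[Sobolev brackets]
Each $f_i$ is a \emph{Sobolev bracket}. If $U$ and $V$ are Sobolev brackets, with $U\in W^{1,q}_\loc$ and $V\in W^{1,q'}_\loc$ for some conjugate exponents $q,q'\in(1,\infty)$, then $[U,V]:=DV\,U-DU\,V$ is a Sobolev bracket.
\end{definition}

The brackets of \cite{KST} are of this kind. So are the brackets of Lipschitz fields with the regularity $C^{B-1,1}$ of \cite{FGR}, because their proper sub-brackets are locally Lipschitz.

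\begin{theorem}\label{finite}
Under the hypotheses of this subsection, the following hold.
\begin{enumerate}[(i)]
\item If the fields belong to $BV^{r-1}$, then Theorem~\ref{main} holds with finite trajectories.
\item For almost every $y$ at which the Sobolev brackets span $\rr^n$, the points joined to $y$ by finite trajectories include a set of density one at $y$. If such points $y$ have positive measure and all invariant sets are trivial, then any two points of a set of full measure are joined by a finite trajectory.
\end{enumerate}
\end{theorem}

Since $BV^2\subset W^{1,n/(n-1)}_\loc$, part (i) completes the proof of Theorem~\ref{intro}. Under the Sobolev-H\"ormander condition of \cite{KST}, the Sobolev brackets span almost everywhere, and all invariant sets are trivial by the main theorem of that paper. So part (ii) upgrades its conclusion to exact controllability for the fields considered here.

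Call a Borel map a \emph{Lusin map} if almost all of its domain is a countable union of compact sets, on each of which it agrees with a $C^1$ map. Such a map has a differential almost everywhere. The chain rule holds for Lusin maps, provided preimages of null sets under the inner map are null.

For $f=f_i$ we use two known facts. First, $(t,x)\mapsto e^{tf}(x)$ is a Lusin map. Indeed, on bounded time intervals and bounded sets it is Lipschitz after removal of a set of initial points of arbitrarily small measure \cite{CDL}. Second, for each $t$ the differential of $e^{tf}$ is almost everywhere the solution $W(t,x)$ of
\begin{equation}\label{lin}
\partial_tW=Df(e^{tf}(x))\,W,\qquad W(0,x)={\rm I};
\end{equation}
see \cite{LL,AM}. Write $\Psi^*V:=(D\Psi)^{-1}\,V\circ\Psi$, and for $0<\tau\le\infty$ set
\[
\Delta_\tau(x):={\rm span}\{\Psi_w^*f_i(x)\;:\;1\le i\le\nu,\ w\text{ rational},\ |w|<\tau\}.
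\]

\begin{lemma}\label{inside}
\begin{enumerate}[(i)]
\item If the fields belong to $BV^{r-1}$, then each bracket of length at most $r$ lies in $\Delta_\tau$ almost everywhere, for every $\tau>0$.
\item Each Sobolev bracket lies in $\Delta_\infty$ almost everywhere.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{a-inside}. The next result is the counterpart of Krener's theorem.

\begin{proposition}\label{krener}
Let $\tau<\infty$. For almost every $y$ with $\Delta_\tau(y)=\rr^n$, the points $\Psi_w(y)$ with $(w,y)$ regular include a set of positive measure. Moreover, there is a Borel set of density one at $y$ whose points are joined to $y$ by finite trajectories of duration at most $(4n+2)\tau$.
\end{proposition}

\begin{proof}
By countability, it suffices to treat the set $Y$ on which $n$ fixed fields $V_j=\Psi_{w_j}^*f_{i_j}$, with $|w_j|<\tau$, are independent. Put
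\[
\Phi^j_t:=\Psi_{\bar w_j}\circ e^{tf_{i_j}}\circ\Psi_{w_j},\qquad x_j:=\Phi^j_{t_j}\circ\dots\circ\Phi^1_{t_1}(x),\qquad H(x,t):=x_n.
\]
Then $H$ is a Lusin map on $\rr^{2n}$. By the chain rule, almost everywhere,
\[
\partial_{t_j}H(x,t)=D\Phi^n_{t_n}(x_{n-1})\cdots D\Phi^{j+1}_{t_{j+1}}(x_j)\,V_j(x_j).
\]
By \eqref{lin} and (P1), the right side tends to $V_j(x)$ in measure as $t\to0$.

Consider the set of $(x,t)$ such that $\sum|t_j|<\tau$, $\det\partial_tH(x,t)\ne0$, and the word defining $H(x,t)$ forms a regular pair with $x$. Its section over almost every $x\in Y$ has positive measure. Otherwise the determinant would vanish almost everywhere on a fixed subset of $Y$ of positive measure, for almost every small $t$, contradicting the convergence above.

Up to a null set, this set is a countable union of compact sets, on each of which $H$ agrees with a $C^1$ map having $\det\partial_t\ne0$. The image $Z$ of this union under $(x,t)\mapsto(x,H(x,t))$ is $\sigma$-compact. By the inverse function theorem, its section $Z_x$ has positive measure for almost every $x\in Y$. Each point of $Z_x$ is of the form $\Psi_w(x)$, with $(w,x)$ regular and $|w|\le(2n+1)\tau$.

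The map $x\mapsto{\bf 1}_{Z_x}$ is measurable with values in the separable space $L^1(\rr^n)$, so it is approximately continuous almost everywhere. Hence, for almost every $y\in Y$, the Borel set $\{x:|Z_x\cap Z_y|>0\}$ has density one at $y$. Its points are joined to $y$ through $Z_x\cap Z_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
(i) By Lemma~\ref{inside}(i), almost every $y\in\Omega$ satisfies the conclusion of Proposition~\ref{krener} for every rational $\tau>0$. Given $\theta$, take $\tau\le\theta^{1/r}$ and let $E$ be the resulting set of density one. By Theorem~\ref{open}(iii), almost every $x\in A(y,\theta)$ reaches $E$, and then $y$, along a finite trajectory of duration $C\theta^{1/r}$. Remove a Borel null set containing the other points from $A(y,\theta)$, and repeat the proof of Theorem~\ref{main}.

(ii) Since $\Delta_\infty=\bigcup_{\tau\in\nn}\Delta_\tau$, the first assertion follows from Lemma~\ref{inside}(ii) and Proposition~\ref{krener}. Let $E$ be the Borel set of density one obtained at some $y$. Then $\mathcal O(E)$ is invariant and has positive measure, and all its points are joined to $y$ by finite trajectories. If invariant sets are trivial, it has full measure.
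\end{proof}

\subsection{Global Controllability}
To have a single set $\mathcal O_j$, one must exclude invariant interfaces such as the planes $\{x_3=j\pi\}$ in the second example above. The following criterion asks for no derivative of the longest brackets. It applies, for instance, when the brackets are continuous and span everywhere.

\begin{theorem}\label{global}
Let $f_i$ and $\dive f_i$ belong to $W^{r-1,1}_\loc\cap L^\infty$. Suppose that $\mathcal H^{n-1}$-almost every point is a Lebesgue point of $n$ brackets of length at most $r$ whose Lebesgue values there are independent. Then all invariant sets are trivial. Consequently, any two points of a set of full measure are joined by a trajectory. The trajectory can be taken finite if $r\ge3$, or if the fields belong to $W^{1,p}_\loc$ for some $p>1$.
\end{theorem}

The proof is given in Appendix~\ref{a-global}.

\subsection{A Subelliptic Estimate and the Heat Kernel}
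\begin{theorem}\label{horm}
Assume {\bf (H1)}--{\bf (H3)}.
\begin{enumerate}[(i)]
\item Let $0<s<1/r$ and $1\le p<\infty$. There are increasing Borel sets $K_\mu$, covering almost all of $\Omega$, such that for all $u\in C^1_c(\rr^n)$,
\[
\iint_{K_\mu\times K_\mu}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy\le C_\mu\Big(\|u\|_{L^p}^p+\sum_i\|f_i\cdot\nabla u\|_{L^p}^p\Big).
\]
\item Suppose that $\Omega$ has full measure and the divergences are bounded. Let $P_t$ be the semigroup on $L^2(\rr^n)$ associated with the closure of the form $\sum_i\int(f_i\cdot\nabla u)^2$ on $C_c^1(\rr^n)$. Then, for every $t>0$, there is a measurable $p_t\ge0$ such that $P_tu(x)=\int p_t(x,y)u(y)\,dy$ almost everywhere, for all $u\in L^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Use Theorem~\ref{open} with $s<\beta<1/r$ and $g=\sum_i|f_i\cdot\nabla u|$. Let $x,y\in K_\mu$ be distinct, and put $\theta=4n|x-y|$. The cubes $\BB_\theta(x)$ and $\BB_\theta(y)$ share at least $7/8$ of their volume. So $A(x,\theta)$ meets $A(y,\theta)$ if $\theta$ is small in terms of $\mu$. Integrating along the two trajectories from a common point gives
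\begin{equation}\label{haj}
|u(x)-u(y)|\le|x-y|^\beta\big(\tilde G(x)+\tilde G(y)\big),\qquad\tilde G:=C_\mu(G+|u|).
\end{equation}
For $C_\mu$ large, the term $|u|$ makes \eqref{haj} true for all $x,y\in K_\mu$. Now use \eqref{haj} for $|x-y|\le1$, and the bound $|u(x)|+|u(y)|$ for $|x-y|>1$.

(ii) The form is closable because the divergences are bounded. Its closure is a Dirichlet form, so $P_t$ preserves positivity. Let $K=K_\mu\cap\BB_\mu(0)$. For $\rho\le1$, let $\Pi_\rho$ average a function over the intersection of $K$ with each cube of a grid of mesh $\rho$. It has rank $O(\rho^{-n})$. By \eqref{haj}, $\|u-\Pi_\rho u\|_{L^2(K)}$ is at most $C\rho^\beta$ times the form norm of $u$, and this extends to the form domain.

For $\tau>0$, the operator $P_\tau$ maps $L^2$ boundedly into the form domain. So the $j$-th singular value of ${\bf 1}_KP_\tau$ is $O(j^{-\beta/n})$. Fix an integer $N>n/\beta$. By H\"older's inequality for Schatten classes, $({\bf 1}_KP_{t/N})^N$ is a Hilbert-Schmidt operator, and so it has a kernel. By positivity, these kernels are nonnegative and increase with $\mu$. The operators converge strongly to $P_t$, so the monotone limit of the kernels is a kernel for $P_t$.
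\end{proof}

\appendix
\section{Proof of Lemma~\ref{inside}}\label{a-inside}
(i) By the Jacobi identity, it suffices to treat the brackets $[X_{i_1},[X_{i_2},\dots]]$. We use induction on the length, the case of length one being clear. Suppose that $V=B(\ff)$ has length less than $r$ and lies in every $\Delta_\tau$, and let $f=f_i$.

By the chain rule, $(e^{tf})^*V\in\Delta_\tau$ almost everywhere for rational $|t|<\tau/2$. By (P1) and \eqref{lin}, this holds for all $|t|<\tau/2$. So for almost every $x$ it holds for almost every such $t$. By \eqref{lin} and (P2), $W(t,x)={\rm I}+tDf(x)+o(t)$ for almost every $x$. Together with \eqref{one} and Proposition~\ref{bv}, this gives
\[
(e^{tf})^*V(x)=V(x)+t\,[X_i,B](\ff)(x)+o_{\rm ap}(|t|).
\]
Hence $[X_i,B](\ff)(x)\in\Delta_\tau(x)$.

\medskip
(ii) In \cite{KST}, invariance of a set is passed from two fields to their bracket. We do the same for the field of subspaces $\Delta_\infty$. A subscript $\eta$ denotes mollification at scale $\eta$. We use the commutator lemma \cite[Lemma~II.1]{DL}: if $U\in W^{1,q}_\loc$ with $q<\infty$, $\psi\in L^a_\loc$, and $1/b=1/q+1/a\le1$, then
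\begin{equation}\label{comm}
U\cdot\nabla\psi_\eta-(U\cdot\nabla\psi)_\eta\to0\quad\text{in }L^b_\loc.
\end{equation}

Let $P(x)$ be the orthogonal projection onto $\Delta_\infty(x)$. For matrices $M$ and $P$, put
\[
\mathcal R(M,P):=({\rm I}-P)MP+PM^{\sf T}({\rm I}-P).
\]
On the manifold of orthogonal projections, $\mathcal R(M,\cdot)$ is the vector field induced by the linear field $v\mapsto Mv$. The bracket of two induced fields is induced by the bracket. So, at every orthogonal projection $P$,
\begin{equation}\label{ric}
\partial_P\mathcal R(N,P)[\mathcal R(M,P)]-\partial_P\mathcal R(M,P)[\mathcal R(N,P)]=\mathcal R(NM-MN,P).
\end{equation}
Say that $U\in W^{1,1}_\loc$ \emph{preserves} $P$ if $U\cdot\nabla P=\mathcal R(DU,P)$ in distributions. We prove by induction that every Sobolev bracket $Y$ satisfies $PY=Y$, and preserves $P$ if it belongs to $W^{1,1}_\loc$.

Let $f=f_i$. Clearly $Pf=f$. By the chain rule, $\Delta_\infty(e^{tf}(x))=W(t,x)\Delta_\infty(x)$ almost everywhere for rational $t$, and then for all $t$ by (P1). With \eqref{lin}, this gives
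\[
P\circ e^{tf}-P=\int_0^t\mathcal R(Df,P)\circ e^{sf}\,ds.
\]
Differentiating at $t=0$ and using \eqref{transport}, we see that $f$ preserves $P$.

Now let $U\in W^{1,q}_\loc$ and $V\in W^{1,q'}_\loc$ satisfy the induction hypothesis. Put $M=DU$, $N=DV$ and $Y=NU-MV$. By \eqref{comm},
\begin{equation}\label{conv}
U\cdot\nabla P_\eta\to\mathcal R(M,P)\ \text{ in }L^q_\loc,\qquad V\cdot\nabla P_\eta\to\mathcal R(N,P)\ \text{ in }L^{q'}_\loc.
\end{equation}
Pass to the limit in $U\cdot\nabla(P_\eta V)=(U\cdot\nabla P_\eta)V+P_\eta NU$, using $PV=V$. This gives $NU=({\rm I}-P)MV+PNU$, that is, $PY=Y$.

Suppose also that $Y\in W^{1,1}_\loc$, and let $\varphi$ be a test function. We have $Y\cdot\nabla P_\eta=U\cdot\nabla(V\cdot\nabla P_\eta)-V\cdot\nabla(U\cdot\nabla P_\eta)$. Integrating by parts and using \eqref{conv} gives
\[
\langle Y\cdot\nabla P,\varphi\rangle=\int\dive(\varphi V)\,\mathcal R(M,P)-\int\dive(\varphi U)\,\mathcal R(N,P).
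\]
The right side is the limit of the same expression with $M_\eta,N_\eta$ in place of $M,N$. By \eqref{conv}, the chain rule along $U$ and $V$ holds for polynomials in $P$ with smooth coefficients. So we may integrate by parts again:
\[
\langle Y\cdot\nabla P,\varphi\rangle=\lim_{\eta\to0}\int\varphi\Big(\mathcal R(U\cdot\nabla N_\eta-V\cdot\nabla M_\eta,P)+\partial_P\mathcal R(N_\eta,P)[\mathcal R(M,P)]-\partial_P\mathcal R(M_\eta,P)[\mathcal R(N,P)]\Big).
\]
The identity $U\cdot\nabla N-V\cdot\nabla M=DY-(NM-MN)$ holds in distributions, by approximation from the smooth case. Its right side is in $L^1_\loc$. By \eqref{comm}, $U\cdot\nabla N_\eta-V\cdot\nabla M_\eta$ converges to it in $L^1_\loc$. In view of \eqref{ric}, the limit above equals $\int\varphi\,\mathcal R(DY,P)$. Thus $Y$ preserves $P$.\qed

\section{Proof of Theorem~\ref{global}}\label{a-global}
The set $\Omega$ has full measure. By Theorem~\ref{intro}, it therefore suffices to show that every invariant set $E$ is trivial. The use of a weak $(1,1)$ estimate in the blow-up below is borrowed from De Philippis and Rindler \cite{DR}.

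Let $\mathcal A_k$ be the span of the products of derivatives, of total order at most $k$, of functions in $W^{r-1,1}_\loc\cap L^\infty_\loc$. By the Gagliardo-Nirenberg inequality, a derivative of order $k$ of such a function lies in $L^{(r-1)/k}_\loc$. Hence $\mathcal A_{r-1}\subset L^1_\loc$ and $\mathcal A_{r-2}\subset W^{1,1}_\loc$.

By \eqref{transport}, $\int_E\dive(\psi f_i)=0$ for test functions $\psi$. Since $f_i$ and $\dive f_i$ are bounded, this extends to compactly supported $\psi\in W^{1,1}$. Let $\varphi$ be a test function, and let $I$ have length $m\le r$. Integrate by parts $m$ times, each time with some $\psi\in\mathcal A_{r-2}$. This gives
\[
\int_Ef_{i_1}\cdots f_{i_m}\varphi=\int_Eb_I\varphi,\qquad b_I\in\mathcal A_{m-1},
\]
where $b_I$ does not depend on $\varphi$. Taking linear combinations, we find that $\dive({\bf 1}_EB(\ff))\in L^1_\loc$ for every $B\in\mathcal B$. Therefore
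\begin{equation}\label{small}
\rho^{1-n}\int_{\BB_\rho(y)}\big|\dive({\bf 1}_EB(\ff))\big|\to0\quad\text{as }\rho\downarrow0
\end{equation}
for $\mathcal H^{n-1}$-almost every $y$ \cite[Section~2.4]{EG}.

Suppose that $E$ is not trivial. By Federer's criterion \cite[Section~5.11]{EG}, the points at which $E$ has neither density zero nor density one have positive $\mathcal H^{n-1}$-measure, since otherwise $E$ would have zero perimeter. Choose such a point $y$ at which \eqref{small} and the hypothesis of the theorem hold. There are linear combinations $Z_1,\dots,Z_n$ of brackets with Lebesgue values ${\bf e}_1,\dots,{\bf e}_n$ at $y$. The density ratio of $E$ in $\BB_\rho(y)$ is continuous in $\rho$, so it converges to some $\lambda\in(0,1)$ along a sequence $\rho_k\downarrow0$.

Put $u_k(x):={\bf 1}_E(y+\rho_kx)$ and $Z_{jk}(x):=Z_j(y+\rho_kx)$. Then
\[
\partial_ju_k=\dive\big(u_k({\bf e}_j-Z_{jk})\big)+\dive(u_kZ_{jk}).
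\]
Both $u_k({\bf e}_j-Z_{jk})$ and $\dive(u_kZ_{jk})$ tend to zero in $L^1(\BB_4(0))$. Taking a primitive of the latter in the first variable, we can write $\partial_ju_k=\dive a_{jk}$ inside $\BB_4(0)$, with $a_{jk}\to0$ in $L^1(\BB_4(0))$.

Let $\tilde u_k,\tilde a_{jk}$ be mollifications so fine that $\tilde u_k-u_k\to0$ in $L^1(\BB_3(0))$. Let $\chi$ be a smooth cutoff, supported in $\BB_3(0)$ and equal to one on $\BB_2(0)$. With $\Delta$ the Laplacian, put
\[
v_k:=\Delta^{-1}\sum_j\partial_j\dive(\chi\tilde a_{jk}).
\]
Second-order Riesz transforms are of weak type $(1,1)$ and map test functions to bounded functions. Hence $v_k\to0$ both in measure and in distributions.

Inside $\BB_2(0)$, the functions $\tilde u_k$ are bounded and their gradients tend to zero in distributions. Their means on $\BB_1(0)$ tend to $\lambda$, so $\tilde u_k\to\lambda$ in distributions there. The functions $\tilde u_k-v_k$ are harmonic inside $\BB_2(0)$, so they converge to $\lambda$ uniformly on $\BB_1(0)$. Thus $u_k\to\lambda$ in measure on $\BB_1(0)$. This is impossible, because $u_k$ takes only the values $0$ and $1$.\qed

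\end{document}
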